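\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Partitioned weight polytopes by averaging]{The cohomology of toric orbifolds associated with partitioned weight polytopes, by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_\Phi$ be the toric variety of the Weyl chambers of a root system $\Phi$, and let $W_K$ be a standard parabolic subgroup of the Weyl group. Horiguchi, Masuda, Shareshian and Song proved in classical types that $H^*(X_\Phi;\QQ)^{W_K}$ is the cohomology ring of the toric orbifold whose polytope is the part of the permutohedron lying in a chamber of $W_K$. We give a short proof, valid in all types. Averaging the linear relations of $H^*(X_\Phi;\QQ)$ over $W_K$ yields a presentation of the invariant ring, and this is the Danilov--Jurkiewicz presentation for the orbifold with the variables of the walls eliminated.
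\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec_intro}

Fix a crystallographic root system $\Phi$ spanning an $n$-dimensional Euclidean space $E$, and write $W$ for its Weyl group. The Weyl chambers and their faces make up a fan $\Delta_\Phi$, whose toric variety $X_\Phi$ inherits an action of $W$. The resulting representation on $H^*(X_\Phi;\QQ)$ was investigated by Procesi in \cite{Pro}, by Stembridge in \cite{Ste} and by Dolgachev and Lunts in \cite{DL}. Klyachko described its ring of $W$-invariants in \cite{Kly}, and Blume showed in \cite{Blu} that $X_\Phi/W$ is again toric in types $A$, $B$ and $C$.

Horiguchi, Masuda, Shareshian and Song considered parabolic subgroups in \cite{HMSS}. Let $\alpha_1,\dots,\alpha_n$ be simple roots, with coroots $\alpha_i^\vee=2\alpha_i/\ip{\alpha_i}{\alpha_i}$ and reflections $s_i$. For $K\subseteq[n]=\{1,\dots,n\}$, put $W_K=\langle s_k\mid k\in K\rangle$. The \emph{$W$-permutohedron} $P_W$ is the convex hull of the $W$-orbit of a point lying on no reflecting hyperplane, and the \emph{partitioned weight polytope} is
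\[
P_W(K)=\{x\in P_W\mid \ip{x}{\alpha_k^\vee}\le 0\text{ for all }k\in K\}.
\]
We will see that $P_W(K)$ is simple and has a rational normal fan. Denote the toric variety of that fan by $X_\Phi(K)$. For $\Phi$ of type $A_n$, $B_n$, $C_n$ or $D_n$, the following is the main theorem of \cite{HMSS}.

\begin{theorem}\label{main}
For every crystallographic root system $\Phi$ of rank $n$ and every $K\subseteq[n]$, there is an isomorphism of graded rings
\[
H^*(X_\Phi;\QQ)^{W_K}\cong H^*(X_\Phi(K);\QQ).
\]
\end{theorem}

Theorem~\ref{main} is known in this generality, by proofs of two kinds. The algebraic proofs follow \cite{HMSS}, whose construction was extended by Song to rank two in \cite{Son}, by Gui, Hu and Liu to all types with $K=[n]$ in \cite{GHL}, and by Gong to all types and all $K$ in \cite{Gon2}. One prescribes images for the generators of $H^*(X_\Phi(K);\QQ)$, using the coefficients that express differences of facet normals in terms of simple coroots. One then checks that the images are invariant, that they satisfy the relations, and that they generate. Injectivity needs a further input, namely Poincar\'e duality in \cite{HMSS} and a dimension formula of Lehrer in \cite{GHL}.

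The geometric proofs identify the quotient $X_\Phi/W_K$. Gong showed in \cite{Gon1} that it is homotopy equivalent to $X_\Phi(K)$. Crowley, Gong and Simpson showed in \cite{CGS} that the two varieties are isomorphic, and did so for any rational polytope preserved by a reflection group of the lattice. They use Bourbaki's theorem on exponential invariants, together with the description of the dominance order by convex hulls, to compare homogeneous coordinate rings. Theorem~\ref{main} follows from their stronger result once the algebraic quotient is identified with the topological one and the transfer isomorphism is applied.

Here we compute the invariant ring directly. The ring $H^*(X_\Phi;\QQ)$ is a face ring modulo an ideal generated by linear forms. Multiply one of these forms by a monomial, sum over $W_K$, and restrict to a chamber of $W_K$. Only a sum over the stabilizer of the monomial survives, and this tells us all the relations of the invariant ring (Proposition~\ref{prop_inv}). They are the same as the relations of $H^*(X_\Phi(K);\QQ)$. So there are no coefficients to analyze, no duality or dimension count is needed, and no quotient space is formed. Beyond the standard description of $\Delta_\Phi$, we quote two results: the Danilov--Jurkiewicz presentation and the fundamental domain theorem for finite reflection groups.

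The step that we believe to be new is this computation of the relations. The other ingredients are known, and we include their proofs. Lemma~\ref{lem_restrict} is an instance of the principle that the invariants of a face ring form the face ring of the quotient complex; see Garsia--Stanton \cite{GS}, Reiner \cite{Rei} and D'Al\`i--Delucchi \cite{DD}. It corresponds to the generation step in the algebraic proofs above. The faces of $P_W(K)$ were determined in \cite{HMSS} for classical types and in \cite{Gon1,Gon2} in general. The use of barycenters and of orthogonality in Section~\ref{sec_polytope} comes from those papers, and fundamental weights are already used in \cite{HMSS} to solve for the variables of the walls.

We fix notation in Section~\ref{sec_toric}. The proof occupies Sections~\ref{sec_inv}--\ref{sec_proof}, and Section~\ref{sec_remarks} contains examples and remarks. All cohomology has rational coefficients.

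\section{Toric orbifolds}\label{sec_toric}

We identify $E$ with its dual by the inner product. Let $M$ be the root lattice, $M_\QQ$ its rational span, and $N$ the lattice dual to $M$. The coroots lie in $N$.

\subsection{Cohomology rings of toric orbifolds}

The following presentation is due to Danilov and Jurkiewicz.

\begin{theorem}[{\cite[Theorem 10.8 and Remark 10.9]{Dan}, \cite{Jur}}]\label{thm_DJ}
Let $P\subset E$ be a simple $n$-dimensional polytope whose facets $F_1,\dots,F_m$ have inward normal vectors $\nu_1,\dots,\nu_m\in N$. The cohomology ring of the toric variety of its normal fan is the quotient of $\QQ[\tau_1,\dots,\tau_m]$, with $\deg\tau_j=2$, by the ideal generated by
\begin{enumerate}
\item the monomials $\prod_{j\in S}\tau_j$ with $\bigcap_{j\in S}F_j=\emptyset$, and
\item the linear forms $\sum_j\ip{u}{\nu_j}\tau_j$ with $u\in M_\QQ$.
\end{enumerate}
If $\nu_j$ is primitive, then $\tau_j$ is the class of the torus-invariant divisor of $F_j$.
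\end{theorem}

Rescaling a normal vector only rescales its variable, so the $\nu_j$ need not be primitive.

\subsection{Toric varieties associated to Weyl chambers}

Let $\omega_1,\dots,\omega_n$ be the basis of $N$ dual to the simple roots, and let $\varpi_1,\dots,\varpi_n$ be the basis of $M_\QQ$ dual to the simple coroots. The maximal cones of $\Delta_\Phi$ are spanned by the lattice bases $\{w\omega_1,\dots,w\omega_n\}$, $w\in W$. We write $\Phi^*$ for the union of these bases, and call a subset of $\Phi^*$ \emph{compatible} if it lies in one cone of $\Delta_\Phi$. A compatible set is linearly independent, and it lies weakly on one side of each reflecting hyperplane.

It is standard that $\Delta_\Phi$ is the normal fan of $P_W$; see for example \cite{ACEP}. Thus $P_W$ has one facet $F(v)$ with inward normal $v$ for each $v\in\Phi^*$, and a family of facets has a common point exactly when its normals are compatible.

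The \emph{face ring} of $\Delta_\Phi$ is
\[
\cR=\QQ[\tau_v\mid v\in\Phi^*]\Big/\Big(\prod_{v\in S}\tau_v\ \Big|\ S\text{ is not compatible}\Big).
\]
For $u\in M_\QQ$ put $\theta(u)=\sum_{v\in\Phi^*}\ip{u}{v}\tau_v$, and let $\cI\subset\cR$ be the ideal generated by these forms. Theorem~\ref{thm_DJ} gives
\[
H^*(X_\Phi)=\cR/\cI .
\]
The group $W$ permutes the invariant divisors as it permutes the rays. Its action on cohomology is therefore induced by $w\tau_v=\tau_{wv}$, and we have $w\theta(u)=\theta(wu)$.

\subsection{The chamber of $W_K$}

From now on we fix $K\subseteq[n]$ and set
\[
\cC=\{\lambda\in E\mid\ip{\alpha_k}{\lambda}\ge0\text{ for all }k\in K\},
\qquad \Phi^*(K)=\Phi^*\cap\cC .
\]
The group $W_K$ is a finite reflection group with simple system $\{\alpha_k\mid k\in K\}$, so the fundamental domain theorem applies to it.

\begin{theorem}[{\cite[Theorem 1.12]{Hum}}]\label{thm_domain}
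Each $W_K$-orbit in $E$ meets $\cC$ in exactly one point. The stabilizer in $W_K$ of $\lambda\in\cC$ is $W_J$, where $J=\{k\in K\mid s_k\lambda=\lambda\}$.
\end{theorem}

\section{The ring of invariants}\label{sec_inv}

As in \cite{BCS}, we index monomials by lattice points. Each $\lambda\in N$ is uniquely a sum $\sum_{v\in S}a_vv$ with $S$ compatible and all $a_v$ positive integers. Put $\tau^\lambda=\prod_{v\in S}\tau_v^{a_v}$. These monomials form a basis of $\cR$, and $w\tau^\lambda=\tau^{w\lambda}$. Since $S$ lies weakly on one side of each reflecting hyperplane, $\lambda\in\cC$ if and only if $S\subset\cC$.

Let $\cR_K$ be the quotient of $\cR$ obtained by setting $\tau_v=0$ for $v\notin\cC$, and let $\rho\colon\cR\to\cR_K$ be the quotient map. Then $\rho$ kills $\tau^\lambda$ for $\lambda\notin\cC$. The images of the remaining monomials, still written $\tau^\lambda$ with $\lambda\in N\cap\cC$, form a basis of $\cR_K$.

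\begin{lemma}\label{lem_restrict}
The map $\rho$ restricts to an isomorphism of graded rings $\cR^{W_K}\to\cR_K$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm_domain}, the orbit sums $\sum_{\mu\in W_K\lambda}\tau^\mu$ with $\lambda\in N\cap\cC$ form a basis of $\cR^{W_K}$, and $\rho$ sends the orbit sum of $\lambda$ to $\tau^\lambda$.
\end{proof}

For $i\in[n]$, define
\[
\ell_i=\rho(\theta(\varpi_i))=\sum_{v\in\Phi^*(K)}\ip{\varpi_i}{v}\tau_v\in\cR_K .
\]

\begin{proposition}\label{prop_inv}
The graded ring $H^*(X_\Phi)^{W_K}$ is isomorphic to the quotient of $\cR_K$ by the ideal generated by
\begin{equation}\label{eq_relations}
\ell_i\quad(i\in[n]\setminus K)
\qquad\text{and}\qquad
\ell_k\tau_v\quad(k\in K,\ v\in\Phi^*(K),\ s_kv\ne v).
\end{equation}
\end{proposition}

\begin{proof}
Averaging over $W_K$ shows that $(\cR/\cI)^{W_K}=\cR^{W_K}/\cI^{W_K}$, and that $\cI^{W_K}$ is spanned over $\QQ$ by the sums
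\[
\sum_{w\in W_K}\theta(wu)\,\tau^{w\lambda}\qquad(u\in M_\QQ,\ \lambda\in N).
\]
By Lemma~\ref{lem_restrict}, it suffices to show that the ideal $\rho(\cI^{W_K})$ of $\cR_K$ is generated by \eqref{eq_relations}.

The sum above depends only on the $W_K$-orbit of the pair $(u,\lambda)$, so we may take $\lambda\in\cC$. Let $J=\{k\in K\mid s_k\lambda=\lambda\}$. By Theorem~\ref{thm_domain}, $w\lambda=\lambda$ for $w\in W_J$, and $w\lambda\notin\cC$ for all other $w\in W_K$. Hence
\begin{equation}\label{eq_key}
\rho\Big(\sum_{w\in W_K}\theta(wu)\,\tau^{w\lambda}\Big)=\rho(\theta(u'))\,\tau^\lambda,
\qquad\text{where } u'=\sum_{w\in W_J}wu .
\end{equation}
As $u$ varies, $u'$ runs through all $W_J$-fixed vectors of $M_\QQ$. These are the vectors orthogonal to $\alpha_j^\vee$ for all $j\in J$, that is, the rational combinations of the $\varpi_i$ with $i\notin J$. Therefore $\rho(\cI^{W_K})$ is spanned by the elements
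\[
\ell_i\tau^\lambda\qquad(\lambda\in N\cap\cC,\ \text{and } i\notin K\text{ or }s_i\lambda\ne\lambda).
\]
This list contains \eqref{eq_relations}, as we see by taking $\lambda=0$ and $\lambda=v$. Conversely, every element of the list is a multiple of one in \eqref{eq_relations}, because a reflection that moves $\lambda=\sum_{v\in S}a_vv$ must move some $v\in S$.
\end{proof}

\section{Partitioned weight polytopes}\label{sec_polytope}

Write $H(k)$ for the hyperplane fixed by $s_k$.

\begin{lemma}\label{lem_sign}
If $v\in\Phi^*$ and $s_kv\ne v$, then $\ip{x}{\alpha_k^\vee}\ip{\alpha_k}{v}<0$ for all $x\in F(v)$.
\end{lemma}

\begin{proof}
The vectors $v$ and $s_kv$ lie strictly on opposite sides of $H(k)$, so they are not compatible. Thus $F(v)$ is disjoint from $F(s_kv)=s_kF(v)$, and $s_kx\in P_W\setminus F(v)$. Since $F(v)$ is the subset of $P_W$ on which $\ip{\cdot}{v}$ is smallest,
\[
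0<\ip{s_kx-x}{v}=-\ip{x}{\alpha_k^\vee}\ip{\alpha_k}{v}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop_faces}
The polytope $P_W(K)$ is simple and $n$-dimensional. Its facets, listed without repetition, are $F(v)\cap P_W(K)$ for $v\in\Phi^*(K)$ and $H(k)\cap P_W(K)$ for $k\in K$, with inward normals $v$ and $-\alpha_k^\vee$ respectively. The facets indexed by $S\subseteq\Phi^*(K)$ and $J\subseteq K$ have a common point if and only if
\begin{equation}\label{eq_face}
\text{$S$ is compatible, and $s_kv=v$ for all $v\in S$ and $k\in J$.}
\end{equation}
\end{proposition}

\begin{proof}
The polytope $P_W(K)$ is defined by one inequality for each $v\in\Phi^*$ and one for each $k\in K$. Suppose that those indexed by $S\subseteq\Phi^*$ and $J\subseteq K$ are tight at a point $x\in P_W(K)$. Then $S$ is compatible. As $\ip{x}{\alpha_k^\vee}\le0$ for $k\in K$, with equality for $k\in J$, Lemma~\ref{lem_sign} shows that $S\subseteq\Phi^*(K)$ and that \eqref{eq_face} holds.

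Conversely, let $S\subseteq\Phi^*(K)$ and $J\subseteq K$ satisfy \eqref{eq_face}. Let $b$ be the average of the vertices of the nonempty face $P_W\cap\bigcap_{v\in S}F(v)$, and let $k\in K$. If $s_k$ fixes every element of $S$, then it preserves this face, so $b\in H(k)$. Otherwise $\ip{b}{\alpha_k^\vee}<0$ by Lemma~\ref{lem_sign}. Hence $b\in P_W(K)$, and the inequalities indexed by $S$ and $J$ are tight at $b$. In particular, $P_W(K)$ is nonempty, and the inequalities that are tight somewhere on it are exactly those indexed by $\Phi^*(K)$ and $K$.

Finally, under \eqref{eq_face} the sets $S$ and $\{-\alpha_k^\vee\mid k\in J\}$ are each linearly independent and are orthogonal to one another. So at every point of $P_W(K)$ the tight inequalities have linearly independent normals. It follows that $P_W(K)$ is $n$-dimensional and simple, and that the inequalities that are tight somewhere correspond bijectively to its facets.
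\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec_proof}

The normals in Proposition~\ref{prop_faces} lie in $N$, so Theorem~\ref{thm_DJ} applies to $P_W(K)$. Use the variable $\tau_v$ for the facet indexed by $v\in\Phi^*(K)$, and $y_k$ for the facet indexed by $k\in K$. By \eqref{eq_face}, the quotient of the polynomial ring by the monomial relations is
\[
\cR_K[y_k\mid k\in K]\big/\big(y_k\tau_v\mid k\in K,\ v\in\Phi^*(K),\ s_kv\ne v\big).
\]
The linear relations given by the basis $\varpi_1,\dots,\varpi_n$ of $M_\QQ$ are
\[
\ell_i\quad(i\in[n]\setminus K)\qquad\text{and}\qquad \ell_k-y_k\quad(k\in K).
\]
Substituting $y_k=\ell_k$, we find that $H^*(X_\Phi(K))$ is the quotient of $\cR_K$ by the ideal generated by \eqref{eq_relations}. By Proposition~\ref{prop_inv}, so is $H^*(X_\Phi)^{W_K}$. \qed

\section{Examples and remarks}\label{sec_remarks}

\subsection{The isomorphism}

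By the proof of Lemma~\ref{lem_restrict}, the isomorphism sends $\tau_v\in H^2(X_\Phi(K))$ to the orbit sum $\sum_{v'\in W_Kv}\tau_{v'}$. Since the $\tau_v$ generate, it agrees with the maps constructed in \cite{HMSS,GHL,Gon2}.

\begin{example}
Let $K=[n]$. Then $\Phi^*(K)=\{\omega_1,\dots,\omega_n\}$ is compatible, so $\cR_K$ is a polynomial ring, and \eqref{eq_relations} consists of the $n$ products $\ell_k\tau_{\omega_k}$. Now $\tau_{\omega_k}=\rho(\theta(\alpha_k))=\sum_j\ip{\alpha_k}{\alpha_j^\vee}\ell_j$. Thus Proposition~\ref{prop_inv} recovers Klyachko's presentation \cite{Kly},
\[
H^*(X_\Phi)^W\cong\QQ[\ell_1,\dots,\ell_n]\Big/\Big(\ell_k\sum_{j=1}^n\ip{\alpha_k}{\alpha_j^\vee}\ell_j\ \Big|\ k\in[n]\Big).
\]
\end{example}

\begin{example}
Let $\Phi$ have type $A_2$ and let $K=\{1\}$. The half-plane $\cC$ contains the four ray generators $\omega_2$, $\omega_1$, $\omega_1-\omega_2$, $-\omega_2$. Call their variables $a,b,c,d$. Then
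\[
\cR_K=\QQ[a,b,c,d]/(ac,ad,bd),
\]
and we have $3\ell_1=a+2b+c-d$ and $3\ell_2=2a+b-c-2d$. The invariant ring is $\cR_K/(\ell_2,\ \ell_1b,\ \ell_1c)$. On the other side, $P_W(K)$ is a pentagon. Its fifth edge has the variable $y_1=\ell_1$, and it misses exactly the edges with variables $b$ and $c$.
\end{example}

\subsection{Other Coxeter groups}

For a noncrystallographic root system there are no toric varieties, but one can take the presentation in Theorem~\ref{thm_DJ}, over $\RR$, as the definition of the two rings. Our proof then applies with $\QQ$ replaced by $\RR$ and $M_\QQ$ by $E$. In Section~\ref{sec_inv} the lattice $N$ serves only to index monomials, and it is replaced by the set of nonnegative integer combinations of compatible subsets of $\Phi^*$. This answers a question in \cite[Section 8]{HMSS}, which was first settled for $K=[n]$ in \cite{GHL} and for all $K$ in \cite{Gon2}.

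\begin{thebibliography}{HMSS}

\bibitem[ACEP]{ACEP} F.~Ardila, F.~Castillo, C.~Eur and A.~Postnikov, \emph{Coxeter submodular functions and deformations of Coxeter permutahedra}, Adv. Math. \textbf{365} (2020), 107039.

\bibitem[Blu]{Blu} M.~Blume, \emph{Toric orbifolds associated to Cartan matrices}, Ann. Inst. Fourier \textbf{65} (2015), 863--901.

\bibitem[BCS]{BCS} L.~Borisov, L.~Chen and G.~Smith, \emph{The orbifold Chow ring of toric Deligne--Mumford stacks}, J. Amer. Math. Soc. \textbf{18} (2005), 193--215.

\bibitem[CGS]{CGS} C.~Crowley, T.~Gong and C.~Simpson, \emph{Toric varieties modulo reflections}, arXiv:2410.14653.

\bibitem[DD]{DD} A.~D'Al\`i and E.~Delucchi, \emph{Stanley--Reisner rings for symmetric simplicial complexes, $G$-semimatroids and Abelian arrangements}, J. Comb. Algebra \textbf{5} (2021), 185--236.

\bibitem[Dan]{Dan} V.~I.~Danilov, \emph{The geometry of toric varieties}, Russian Math. Surveys \textbf{33} (1978), no.~2, 97--154.

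\bibitem[DL]{DL} I.~Dolgachev and V.~Lunts, \emph{A character formula for the representation of a Weyl group in the cohomology of the associated toric variety}, J. Algebra \textbf{168} (1994), 741--772.

\bibitem[GS]{GS} A.~M.~Garsia and D.~Stanton, \emph{Group actions on Stanley--Reisner rings and invariants of permutation groups}, Adv. Math. \textbf{51} (1984), 107--201.

\bibitem[Gon1]{Gon1} T.~Gong, \emph{Homotopy types of toric orbifolds from Weyl polytopes}, arXiv:2407.16070.

\bibitem[Gon2]{Gon2} T.~Gong, \emph{On invariants of representations of Weyl groups associated with the cohomology of toric varieties}, arXiv:2602.23631.

\bibitem[GHL]{GHL} T.~Gui, H.~Hu and M.~Liu, \emph{Weyl group symmetries of the toric variety associated with Weyl chambers}, arXiv:2410.13617.

\bibitem[HMSS]{HMSS} T.~Horiguchi, M.~Masuda, J.~Shareshian and J.~Song, \emph{Toric orbifolds associated with partitioned weight polytopes in classical types}, Selecta Math. (2024); arXiv:2105.05453.

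\bibitem[Hum]{Hum} J.~E.~Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge Studies in Advanced Mathematics \textbf{29}, Cambridge University Press, 1990.

\bibitem[Jur]{Jur} J.~Jurkiewicz, \emph{Chow ring of projective nonsingular torus embedding}, Colloq. Math. \textbf{43} (1980), 261--270.

\bibitem[Kly]{Kly} A.~A.~Klyachko, \emph{Orbits of a maximal torus on a flag space}, Funct. Anal. Appl. \textbf{19} (1985), 65--66.

\bibitem[Pro]{Pro} C.~Procesi, \emph{The toric variety associated to Weyl chambers}, in: Mots, Herm\`es, Paris, 1990, 153--161.

\bibitem[Rei]{Rei} V.~Reiner, \emph{Quotients of Coxeter complexes and $P$-partitions}, Mem. Amer. Math. Soc. \textbf{95} (1992), no.~460.

\bibitem[Son]{Son} J.~Song, \emph{Toric surfaces with reflection symmetries}, Proc. Steklov Inst. Math. \textbf{318} (2022).

\bibitem[Ste]{Ste} J.~R.~Stembridge, \emph{Some permutation representations of Weyl groups associated with the cohomology of toric varieties}, Adv. Math. \textbf{106} (1994), 244--301.

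\end{thebibliography}

\end{document}
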